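\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed,lined,linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\net}{\mathsf{net}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\fpt}{\textsf{FPT}}
\newcommand{\csr}{\textsc{CapSoR}}
\newcommand{\csd}{\textsc{CapSoD}}
\newcommand{\Spread}{\texttt{SPREAD}}
\newcommand{\Search}{\texttt{SEARCH}}

\title{A Tight FPT Approximation for Capacitated Sum of Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsf{Capacitated Sum of Radii} one opens $k$ centers and assigns the points to them within the capacities of the centers, so that the total radius of the clusters is as small as possible. We give a deterministic $(3+\eps)$-approximation for arbitrary hard capacities in \fpt\ time. This improves the $\approx5.83$-approximation of Filtser and Gadekar and the recent $(5+\eps)$-approximation of Dai and Li, within the same running time bound. No smaller constant is possible unless $\fpt=\mathsf{W[1]}$. The algorithm works for every monotone symmetric norm of the radii, in the supplier model, and with any number of outliers. It also improves the known factors for soft capacities and for \textsf{Capacitated Sum of Diameters}.
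\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Center-based clustering asks for $k$ representatives of a set $P$ of points in a metric space, together with an assignment of the points to them. In the \textsf{Sum of Radii} problem, each cluster pays the largest distance from its center to one of its points, and the goal is to minimize the total payment. Without further constraints the problem is well understood. Charikar and Panigrahy~\cite{CP04} gave the first constant factor approximation, Buchem et al.~\cite{BERW24} obtained a factor of $3+\eps$ in polynomial time, and Grandoni, Gupta, and Yadav~\cite{GGY26} obtained a factor of $1+\eps$ in \fpt\ time for every fixed $\eps$. Throughout, \fpt\ time means time $f(k)n^{O(1)}$.

\paragraph{Capacitated Clustering.}
In \textsf{Capacitated Sum of Radii} (\csr), a center $y$ can serve at most $U_y$ points. The capacities are \emph{uniform} if they are all equal. They are \emph{hard} if each center can be opened only once, which is our default, and \emph{soft} otherwise. In the \emph{co-located} model the centers are chosen from $P$. In the more general \emph{supplier} model they are chosen from a given set $F$ of facilities.

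For uniform capacities in the co-located model, a sequence of \fpt\ algorithms achieved the factors $28$~\cite{IV20}, $4+\eps$~\cite{BLS23}, and $3+\eps$~\cite{JKY24}. Non-uniform capacities have been harder to handle (see Table~\ref{tb:results}). Bandyapadhyay, Lochet, and Saurabh~\cite{BLS23} gave a $(15+\eps)$-approximation. Jaiswal, Kumar, and Yadav~\cite{JKY24} lowered the factor to $4+\sqrt{13}+\eps$, and Filtser and Gadekar~\cite{FG26} to $3+2\sqrt2+\eps\approx5.83$. The best factor to date is $5+\eps$, due to Dai and Li~\cite{DL26}, and it also holds with outliers. In the supplier model, Dai and Li further gave randomized algorithms with factor $3.795+\eps$ for soft capacities and $3+\eps$ for uniform hard capacities. They also proved that no deterministic \fpt\ algorithm achieves $3-\eps$ in that model unless $\fpt=\mathsf{W[1]}$.

Our main result closes the gap between $3$ and $5$. The variants that it mentions are discussed in the next two subsections and defined in Section~\ref{sec:prelims}.

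\begin{theorem}[Main Theorem]\label{thm:main}
For every $\eps\in(0,1]$, Non-Uniform \csr\ has a deterministic $(3+\eps)$-approximation algorithm with running time $2^{O(k^2\log k+k\log(k/\eps))}n^{O(1)}$. The guarantee holds for every monotone symmetric norm of the radii, for node capacities and for cluster capacities, in the supplier model, and with an arbitrary budget of outliers.
\end{theorem}

The lower bound of~\cite{DL26} shows that the constant $3$ is optimal in the supplier model. A small modification of their reduction shows that it is also optimal in the co-located model, for which Filtser and Gadekar~\cite{FG26} proved a lower bound of $1+1/e$ (already with uniform capacities).

\begin{theorem}[Hardness]\label{thm:hard}
Let $\eps\in(0,2)$. Unless $\fpt=\mathsf{W[1]}$, no deterministic algorithm running in time $f(k)n^{O(1)}$, for a computable $f$, approximates \csr\ with non-uniform node capacities within a factor of $3-\eps$. This holds for the sum objective, with $F=P$ and no outliers.
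\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Setting}&\textbf{Norm}&\textbf{Approx.\ factor}&\textbf{Reference}\\\hline
\multicolumn{4}{|c|}{\textsf{Sum of Radii}}\\\hline
Hard capacities&$\ell_1$&$15+\eps$&\cite{BLS23}\\
&$\ell_p$&$4+\sqrt{13}+\eps\approx7.61$&\cite{JKY24}\\
&general&$3+2\sqrt2+\eps\approx5.83$&\cite{FG26}\\
&$\ell_1$&$5+\eps$&\cite{DL26}\\
&general&$\mathbf{3}+\eps$&Theorem~\ref{thm:main}\\\hline
Hard capacities, outliers&$\ell_1$&$5+\eps$&\cite{DL26}\\
&general&$\mathbf{3}+\eps$&Theorem~\ref{thm:main}\\\hline
Soft capacities&$\ell_1$&$3.795+\eps$&\cite{DL26}\\
&general&$\mathbf{3}+\eps$&Corollary~\ref{cor:ext}\\\hline
Hardness, supplier (even uniform)&$\ell_1$&$3-\eps$&\cite{DL26}\\
Hardness, co-located&$\ell_1$&$\mathbf{3}-\eps$&Theorem~\ref{thm:hard}\\\hline
\multicolumn{4}{|c|}{\textsf{Sum of Diameters}}\\\hline
Cluster capacities&general&$7+\eps$&\cite{FG26}\\
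&general&$\mathbf{6}+\eps$&Corollary~\ref{cor:ext}\\\hline
\end{tabular}
\caption{\fpt\ approximation factors for non-uniform capacities.}
\label{tb:results}
\end{table}

\subsection{Other Norm Objectives}

The sum of the radii is their $\ell_1$ norm, and the $\ell_\infty$ norm gives capacitated $k$-center. Jaiswal et al.~\cite{JKY24} considered all $\ell_p$ norms, and Filtser and Gadekar~\cite{FG26} considered all monotone symmetric norms. For $\ell_\infty$, a factor of $3$ was obtained by Dai, Li, and Peng~\cite{DLP25}.

Our guarantee for general norms comes from a statement that does not mention a norm (Theorem~\ref{thm:list}). Given upper bounds $r_1,\dots,r_k$ on the radii of a feasible solution, we find a feasible solution whose radii are at most
\[
r_i+2r_{\pi(i)},\qquad i=1,\dots,k,
\]
for some permutation $\pi$. A single cluster may grow by much more than a factor of $3$. Nevertheless, by the triangle inequality, every symmetric norm of this vector is at most $3\|r\|$.

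\subsection{Soft Capacities, Cluster Capacities, and \textsf{Sum of Diameters}}

Filtser and Gadekar~\cite{FG26} distinguish \emph{node capacities}, which belong to the centers, from \emph{cluster capacities} $U_1,\dots,U_k$, which bound the sizes of the $k$ clusters wherever they are centered. They also introduced \textsf{Capacitated Sum of Diameters} (\csd), in which clusters have capacities and are charged for their diameters, and gave a $(7+\eps)$-approximation for it. Standard reductions turn Theorem~\ref{thm:main} into the following.

\begin{corollary}\label{cor:ext}
For every monotone symmetric norm, and within the running time of Theorem~\ref{thm:main}, there are a deterministic $(3+\eps)$-approximation for \csr\ with non-uniform soft capacities and a deterministic $(6+\eps)$-approximation for Non-Uniform \csd.
\end{corollary}

\section{Overview of Techniques}\label{sec:overview}

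This section is informal. Fix an optimal solution with clusters $C_1,\dots,C_k$, centers $o_1,\dots,o_k$, and radii $r_1\le\dots\le r_k$. We may assume that the radii are known. By color coding, we may also assume that $o_i$ lies in a known set $F_i$, and that these sets are disjoint.

\paragraph{Pinned clusters.}
Suppose that we know a point $x_i$ within distance $r_i$ of $o_i$. We then say that $i$ is \emph{pinned}. The facility of largest capacity in $F_i$ within distance $r_i$ of $x_i$ can serve all of $C_i$ at radius $3r_i$. This is the usual source of the factor $3$ in capacitated clustering~\cite{CL19,DLP25,DL26}. The difficulty lies in small clusters that are hidden among the points of large ones, since sampling does not find them.

For such a cluster $C_j$, Filtser and Gadekar~\cite{FG26} open a \emph{dense ball} of radius $r_j$, one that maximizes the minimum of its capacity and its size. The clusters that lose points to this ball receive points of $C_j$ in exchange. Dai and Li~\cite{DL26} refine this approach. We also use dense balls and the same score. However, we never require the dense ball to be close to $C_j$, and we replace the explicit exchange by a global counting argument.

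\paragraph{Pin or spread.}
We search for dense balls repeatedly, and each time we double the weights of the points just used. If the optimal ball around $o_j$ ever carries a noticeable share of the weight, then it is hit by a set of $(k\log n)^{O(1)}$ points that we can compute. We guess the right point and pin $j$. Otherwise we obtain a list of balls, each as dense as $C_j$, such that every point lies in a tiny fraction of them. One ball of the list will be opened. The others form a \emph{reserve}: a ball of radius $r$ that touches many of them contains, once it is enlarged to radius $r+2r_j$, far more than $|C_j|$ points. The dichotomy follows the reweighting method for hitting sets of Clarkson~\cite{Cla93} and Br\"onnimann and Goodrich~\cite{BG95}.

\paragraph{Putting the reserve in the right place.}
The points of $C_j$ must be absorbed by pinned clusters, so the reserve is useful only if it relieves the right ones. We therefore partition $P$ into at most $k$ cells, one for each pinned cluster and one for the outliers. Each ball in the list must match $C_j$ in every cell, up to a constant factor. The cells are obtained by peeling off the balls around the pins in a suitable order, whose existence we derive from a quadratic program (Lemma~\ref{lem:order}).

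\paragraph{Reaching the reserve.}
Approximate counts leave errors, and capacities allow no errors. We use the reserves to absorb them. We can require the center of a pinned cluster $i$ to be close to every list that $o_i$ is close to. (A similar constraint, with single balls in place of lists, appears in~\cite{FG26}.) If $r_i\ge r_j$, then the radius $3r_i$ already reaches the reserve of $j$. If $r_i<r_j$, then reaching it takes radius $r_i+2r_j$, which we cannot afford for every $i$. We show that it suffices to enlarge one such cluster $i$ for each $j$, called the \emph{partner} of $j$. In return, $j$ needs only radius $r_j+2r_i$. This is where the permutation $\pi$ comes from.

Finally, we verify Hall's condition. For every subset of the opened balls, each error turns out to be a small fraction of the number of spare points covered by that same subset.

\section{Further Related Work}\label{sec:related}

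Cohen-Addad and Li~\cite{CL19} gave an \fpt\ $(3+\eps)$-approximation for capacitated $k$-median, using color coding to keep the centers distinct. Dai, Li, and Peng~\cite{DLP25} obtained the same factor for every monotone symmetric norm of the \emph{point-to-center distances}. That family of objectives contains $k$-center, but not the sum of radii. As in their work, we guess pins from sets of size $(k\log n)^{O(1)}$. Arguments based on matchings and on Hall's condition were used for uniform \csr\ in~\cite{JKY24,DL26}. For \fpt\ approximations of \textsf{Sum of Radii} under other constraints, see~\cite{BC25} for mergeable constraints and~\cite{Gad26} for fairness with outliers.

\section{Preliminaries}\label{sec:prelims}

\subsection{Problems}

Let $P$ be a nonempty set of points, let $F$ be a set of facilities, and let $\delta$ be a metric on $P\cup F$. The two sets may intersect, and distinct elements may be at distance $0$. We put $n=|P\cup F|$ and
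\[
\ball(y,r)=\{p\in P:\delta(y,p)\le r\}.
\]
Logarithms are to base $2$. The case $k=1$ can be solved by trying all centers and radii, so we assume $2\le k\le|F|$. The following definition covers both kinds of capacities.

\begin{definition}[Non-Uniform \csr]
The input consists of $P,F,\delta,k$, capacity functions $U_1,\dots,U_k:F\to\mathbb Z_{\ge0}$, and an outlier budget $z\ge0$. A solution consists of distinct centers $y_1,\dots,y_k\in F$ and pairwise disjoint clusters $C_1,\dots,C_k\subseteq P$ such that $|C_i|\le U_i(y_i)$ for all $i$, and at most $z$ points belong to no cluster. The radius of $C_i$ is $\max_{p\in C_i}\delta(y_i,p)$, or $0$ if $C_i$ is empty. The cost is the norm of the vector of radii.
\end{definition}

Node capacities are the case in which $U_i(y)$ depends only on $y$, and cluster capacities the case in which it depends only on $i$. In \csd\ one partitions $P$ into clusters $C_1,\dots,C_k$ with $|C_i|\le U_i$, and the cost is the norm of the vector of their diameters.

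\subsection{Norm objectives}

The norm $\|\cdot\|$ on $\mathbb R^k$ is assumed to be \emph{monotone}, so that $0\le v\le v'$ implies $\|v\|\le\|v'\|$, and \emph{symmetric}, so that it is invariant under permutations of the coordinates. We access it only by evaluating it.

\subsection{Preliminary claims}

The next three facts are standard in this line of work.

\begin{lemma}[Recovering the clusters]\label{lem:flow}
Given centers $y_i$ and radii $\rho_i$, one can find in polynomial time pairwise disjoint sets $C_i\subseteq\ball(y_i,\rho_i)$ with $|C_i|\le U_i(y_i)$ and with maximum total size.
\end{lemma}
\begin{proof}
This is a maximum $b$-matching problem between $[k]$ and $P$.
\end{proof}

\begin{lemma}[Guessing the radii]\label{lem:radii}
For $\eps\in(0,1]$ one can enumerate $(k/\eps)^{O(k)}n^2$ vectors with the following property. For the vector $r^*$ of radii of any solution, one of the enumerated vectors $r$ satisfies $r\ge r^*$ and $\|r\|\le(1+\eps)\|r^*\|$.
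\end{lemma}
\begin{proof}
Try all values of $\Delta=\max_ir_i^*$, which is $0$ or a distance. Then try all vectors with entries in $\{0,1,\dots,\lceil k/\eps\rceil\}\cdot\eps\Delta/k$. One of them is $r^*$ rounded up to this grid. Its norm exceeds $\|r^*\|$ by at most $(\eps\Delta/k)\|(1,\dots,1)\|\le\eps\|(\Delta,0,\dots,0)\|\le\eps\|r^*\|$.
\end{proof}

\begin{lemma}[Color coding~\cite{AYZ95,NSS95}]\label{lem:color}
In time $2^{O(k\log k)}n^{O(1)}$ one can enumerate partitions $(F_1,\dots,F_k)$ of $F$ with the following property. For all distinct $o_1,\dots,o_k\in F$, one of the partitions has $o_i\in F_i$ for every $i$.
\end{lemma}
\begin{proof}
Naor, Schulman, and Srinivasan~\cite{NSS95} construct, in time $2^{O(k)}n^{O(1)}$, a family of maps $F\to[k]$ such that every $k$-subset of $F$ is mapped injectively by one of them. Compose these maps with all permutations of $[k]$.
\end{proof}

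\section{Non-Uniform Capacities}\label{sec:main}

Suppose that we are given sets $F_1,\dots,F_k\subseteq F$ and radii $0\le r_1\le\dots\le r_k$. A \emph{witness} consists of facilities $o_i\in F_i$ and pairwise disjoint sets $C_i\subseteq\ball(o_i,r_i)$ with $|C_i|\le U_i(o_i)$, for $i\in[k]$. The sets $C_i$ need not cover $P$. Most of this section is devoted to the following statement, from which Theorem~\ref{thm:main} is derived in Section~\ref{sec:proofmain}.

\begin{theorem}\label{thm:list}
There is a deterministic algorithm that runs in time $2^{O(k^2\log k)}n^{O(1)}$ and outputs a collection of tuples $(y_1,\dots,y_k,\pi)$, where $y_i\in F_i$ and $\pi$ is a permutation of $[k]$, with the following property. For every witness, there are a tuple in the collection and pairwise disjoint sets $C_1',\dots,C_k'$ such that
\[
C_i'\subseteq\ball\big(y_i,\,r_i+2r_{\pi(i)}\big)\qquad\text{and}\qquad|C_i'|=|C_i|\le U_i(y_i)\qquad\text{for all }i\in[k].
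\]
\end{theorem}

\subsection{The algorithm}

We use the parameters
\[
\zeta=\frac1{4k^2},\qquad\theta=\frac1{32k^3},\qquad\eta=\frac{\theta}{96k^3},\qquad T=\left\lceil\frac{\log n}{\eta}\right\rceil.
\]
For a function $w$ on $P$ and a set $X\subseteq P$, we write $w(X)=\sum_{p\in X}w(p)$. For a family of sets such as $(C_i)$ and a set $I$ of indices, we write $C(I)=\bigcup_{i\in I}C_i$.

\begin{definition}[State, cells]
A \emph{state} consists of a set $H\subseteq[k]$ of \emph{pinned} indices and a \emph{pin} $x_i\in P$ for each $i\in H$. Let $L=[k]\setminus H$ and $H^+=H\cup\{0\}$. Put $A_i=\ball(x_i,2r_i)$ for $i\in H$, and $A_0=P$. Given a linear order $\prec$ on $H^+$, the \emph{cells} are
\[
K_i=A_i\setminus\bigcup_{i'\prec i}A_{i'},\qquad i\in H^+.
\]
\end{definition}

The cells partition $P$, because $A_0=P$. The extra index $0$ will account for the outliers. The order $\prec$ is used only to define the cells. The symbol $<$ always refers to the usual order on $[k]$, in which the radii are non-decreasing.

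\begin{definition}[Profile, trimmed ball]
A \emph{profile} is a vector $b=(b_i)_{i\in H^+}$ with entries in $\{0,1,2,4,\dots,2^{\lceil\log n\rceil}\}$. Fix $j\in L$ and a profile $b$. A facility $y\in F_j$ is \emph{eligible} if $|\ball(y,r_j)\cap K_i|\ge b_i/2$ for all $i\in H^+$. Its \emph{trimmed ball} $D_j(y)$ is obtained from $\ball(y,r_j)$ by keeping, in each cell $K_i$, exactly $\min\{b_i,|\ball(y,r_j)\cap K_i|\}$ points, chosen by a fixed rule. Its \emph{value} is $\val_j(y)=\min\{U_j(y),|D_j(y)|\}$.
\end{definition}

Thus every eligible $y$ satisfies
\begin{equation}\label{eq:trim}
b_i/2\le|D_j(y)\cap K_i|\le b_i\qquad\text{for all }i\in H^+.
\end{equation}

Let $w:P\to\mathbb R_{\ge0}$ with $w(P)>0$. Call a ball $\ball(y,r_l)$, with $l\in L$ and $y\in F_l$, \emph{heavy} if its weight is at least $\eta\,w(P)$. We let $\net(w)\subseteq P$ be the hitting set for the heavy balls that is computed by the greedy algorithm. By averaging, every nonempty family of heavy balls has a point that lies in at least an $\eta$ fraction of its members. There are at most $kn$ heavy balls, so
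\begin{equation}\label{eq:net}
|\net(w)|\le\eta^{-1}\ln(kn)+1.
\end{equation}

The subroutine \Spread\ (Algorithm~\ref{alg:spread}) returns a list $\Lambda$ of at most $T$ eligible facilities, possibly with repetitions, and a set $\Pi$ of potential pins. Entries of a list are always counted with multiplicity.

\begin{algorithm}[ht]
\caption{$\Spread(j,b)$, for a given state and order}\label{alg:spread}
$\Lambda\gets$ the empty list, $\ \Pi\gets\emptyset$, $\ w(p)\gets1$ for all $p\in P$\;
\For{$T$ rounds}{
 $\Pi\gets\Pi\cup\net(w)$\;
 $Y\gets\{y\in F_j:y\text{ is eligible and }w(D_j(y))\le\eta\,w(P)\}$\;
 \lIf{$Y=\emptyset$}{\Return $(\Lambda,\Pi)$}
 choose $y\in Y$ maximizing $\val_j(y)$, and append it to $\Lambda$\;
 \lForEach{$i\in H^+$ with $b_i>0$}{$\Pi\gets\Pi\cup\net(\mathbf 1_{D_j(y)\cap K_i})$}
 double $w(p)$ for every $p\in D_j(y)$\;
}
\Return $(\Lambda,\Pi)$\;
\end{algorithm}

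\begin{definition}[Linked]
Let $\Lambda_j$ be a list returned by $\Spread(j,b)$. A set $X\subseteq P$ is \emph{linked} to $\Lambda_j$ if $X\cap D_j(y)\ne\emptyset$ for at least $\zeta T$ entries $y$ of $\Lambda_j$.
\end{definition}

The algorithm of Theorem~\ref{thm:list} is \Search\ (Algorithm~\ref{alg:search}), called on the state with $H=\emptyset$.

\begin{algorithm}[ht]
\caption{$\Search(H,(x_i)_{i\in H})$}\label{alg:search}
\ForEach{linear order $\prec$ on $H^+$}{
 \ForEach{$j\in L$ and profile $b$}{
  $(\Lambda_{j,b},\Pi_{j,b})\gets\Spread(j,b)$\;
  \ForEach{$l\in L$ and $x\in\Pi_{j,b}$}{
   call \Search\ on the state obtained by pinning $l$ with $x_l=x$\label{ln:recurse}\;}
 }
 \ForEach{choice of profiles $(b_j)_{j\in L}$ and of sets $J_i\subseteq L$ for $i\in H$}{
  $\Lambda_j\gets\Lambda_{j,b_j}$ for all $j\in L$\;
  \ForEach{$i\in H$}{
   let $y_i$ maximize $U_i(y)$ among the $y\in F_i$ such that $\delta(y,x_i)\le r_i$ and $\ball(y,r_i)$ is linked to $\Lambda_j$ for all $j\in J_i$\label{ln:pinned}\;}
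  \If{all these $y_i$ exist}{
   output $(y_1,\dots,y_k,\pi)$ for every choice of entries $y_j$ of $\Lambda_j$, $j\in L$, and every permutation $\pi$\label{ln:output}\;}
 }
}
\end{algorithm}

\subsection{Analysis}

Fix a witness. A state is \emph{correct} if $\delta(x_i,o_i)\le r_i$ for all $i\in H$. The initial state is correct. Among the correct states visited by \Search, fix one with $|H|$ as large as possible. We will show that the desired tuple is output at this state.

Let $C_0=P\setminus C([k])$, and let
\[
V=C(H^+)=P\setminus C(L).
\]
By correctness and the triangle inequality, $C_i\subseteq A_i$ for all $i\in H^+$. Moreover, every facility $y_i$ chosen in Line~\ref{ln:pinned} satisfies
\begin{equation}\label{eq:cover}
A_i\subseteq\ball(y_i,3r_i).
\end{equation}

If $L=\emptyset$, then $o_i$ is a candidate in Line~\ref{ln:pinned}, so $U_i(y_i)\ge|C_i|$. In this case the identity permutation and the sets $C_i'=C_i$ satisfy Theorem~\ref{thm:list}. From now on we assume $L\ne\emptyset$, and hence $|H^+|\le k$.

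\subsubsection{The order of the cells}

A cell $K_i$ need not contain many points of $C_i$. The next lemma gives an order for which a weaker property holds, and this property is all that we need. Suppose that the clusters indexed by $I$ gain access to a set $X$ of points in the cells of other indices. Then, altogether, they have access to at least $|X|/k$ points of other clusters.

\begin{lemma}\label{lem:order}
There is an order $\prec$ on $H^+$ such that for every $I\subseteq H$, with $\bar I=H^+\setminus I$, and every $X\subseteq V\cap K(\bar I)$,
\[
|X|\le k\cdot\big|\big(X\cup A(I)\big)\cap C(\bar I)\big|.
\]
\end{lemma}
\begin{proof}
We may assume $V\ne\emptyset$. Consider variables $\tau(p,i)\ge0$, one for each pair $p\in V$, $i\in H^+$ with $p\in A_i$, subject to
\[
\sum_i\tau(p,i)=1\quad(p\in V),\qquad\qquad\sum_p\tau(p,i)=|C_i|\quad(i\in H^+).
\]
This system is feasible, since each $p\in C_i$ can be assigned entirely to $i$. Let $\tau$ be the solution that minimizes $\frac12\sum\tau(p,i)^2$. The constraints are affine, so the Karush--Kuhn--Tucker conditions give real numbers $\lambda_i$ and $\mu_p$ such that
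\[
\tau(p,i)=\max\{0,\lambda_i-\mu_p\}
\]
for every variable. Order $H^+$ by non-increasing $\lambda_i$. If $p\in V\cap K_i$, then $i$ is the first index with $p\in A_i$. Hence $\tau(p,i)$ is the largest of the at most $k$ variables of $p$, and $\tau(p,i)\ge1/k$.

Now let $Z=X\cup(A(I)\cap V)$. The set $Z$ contains every point $p$ that has a variable $\tau(p,i)$ with $i\in I$. It also contains $C(I)$, and it is contained in $V=C(I)\cup C(\bar I)$. Therefore
\[
\frac{|X|}k\le\sum_{p\in Z}\sum_{i\in\bar I}\tau(p,i)=|Z|-\sum_{i\in I}|C_i|=|Z\cap C(\bar I)|.\qedhere
\]
\end{proof}

We fix this order. For $j\in L$, let $b_j$ be the profile in which $b_{j,i}$ is $|C_j\cap K_i|$ rounded up to a power of two, with $0$ left unchanged. Thus
\begin{equation}\label{eq:profile}
b_{j,i}/2\le|C_j\cap K_i|\le b_{j,i}.
\end{equation}
Let $(\Lambda_j,\Pi_j)$ be the output of $\Spread(j,b_j)$. Trimmed balls $D_j(\cdot)$ now refer to the profile $b_j$.

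\subsubsection{The lists are spread}

For $j\in L$ and $p\in P$, let $\varphi_j(p)$ be the number of entries $y$ of $\Lambda_j$ with $p\in D_j(y)$, divided by $T$.

\begin{lemma}\label{lem:spread}
For every $j\in L$, the list $\Lambda_j$ has $T$ entries, and the following hold.
\begin{enumerate}
\item[(a)] Every entry $y$ satisfies $U_j(y)\ge|C_j|$ and $|D_j(y)|\ge|C_j|$.
\item[(b)] Every $p\in P$ satisfies $\varphi_j(p)\le3\eta$.
\item[(c)] Every entry $y$ and every $i\in H^+$ satisfy $|D_j(y)\cap K_i\cap V|\ge\frac12|D_j(y)\cap K_i|$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Pi_j$ contained a point of $\ball(o_l,r_l)$ for some $l\in L$, then Line~\ref{ln:recurse} of \Search\ would visit a correct state with more pinned indices. This contradicts our choice of the state. Hence every function $w$ to which $\Spread(j,b_j)$ applies $\net$ satisfies
\begin{equation}\label{eq:light}
w(\ball(o_l,r_l))<\eta\,w(P)\qquad\text{for all }l\in L.
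\end{equation}

By~\eqref{eq:profile}, the facility $o_j$ is eligible, and $D_j(o_j)$ has at least $|C_j\cap K_i|$ points in each cell $K_i$. So $\val_j(o_j)\ge|C_j|$. By~\eqref{eq:light}, we have $o_j\in Y$ in every round. Thus all $T$ rounds are completed, and every chosen facility has value at least $|C_j|$. This proves (a).

Each round multiplies $w(P)$ by at most $1+\eta\le2^{2\eta}$. Comparing the final weight of $p$ with the final total weight gives $2^{T\varphi_j(p)}\le n\cdot2^{2\eta T}\le2^{3\eta T}$. This proves (b).

If $b_{j,i}=0$, then (c) is trivial by~\eqref{eq:trim}. Otherwise, apply~\eqref{eq:light} to the indicator function of $D_j(y)\cap K_i$. Each $C_l$ with $l\in L$ contains less than an $\eta$ fraction of this set. So $C(L)$ contains at most a $k\eta\le1/2$ fraction of it.
\end{proof}

\subsubsection{Choosing the centers}

For $i\in H$, let
\[
J_i=\{j\in L:\ball(o_i,r_i)\text{ is linked to }\Lambda_j\},
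\]
and let $y_i$ be the facility chosen in Line~\ref{ln:pinned} of \Search\ for these sets. Since $o_i$ is a candidate in that line, $y_i$ exists and $U_i(y_i)\ge U_i(o_i)\ge|C_i|$.

It remains to choose an entry $y_j$ of $\Lambda_j$ for each $j\in L$. Given such a choice, write $D_j=D_j(y_j)$ and $D=\bigcup_{j\in L}D_j$.

\begin{lemma}\label{lem:typical}
The entries $y_j$, $j\in L$, can be chosen so that the following hold.
\begin{enumerate}
\item[(P1)] If $i\in H$, $j\in L$, and $D_j\cap C_i\ne\emptyset$, then $\ball(y_i,r_i)$ is linked to $\Lambda_j$.
\item[(P2)] If $j,l\in L$ are distinct and $D_j\cap D_l\ne\emptyset$, then $\ball(y_j,r_j)$ is linked to $\Lambda_l$.
\item[(P3)] $|D\cap A_i\cap C_{i'}|\le\theta\,|A_i\cap C_{i'}|$ for all $i\in H$ and $i'\in H^+$.
\item[(P4)] $\varphi_j(D\cap K_i)\le\theta\,b_{j,i}$ for all $j\in L$ and $i\in H^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
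Choose the entries independently and uniformly at random.

If $j\in J_i$, then (P1) holds for the pair $(i,j)$ by the choice of $y_i$. If $j\notin J_i$, then $D_j$ meets $C_i\subseteq\ball(o_i,r_i)$ with probability less than $\zeta$. For (P2), condition on $y_j$. If $\ball(y_j,r_j)$ is not linked to $\Lambda_l$, then $D_l$ meets it, and hence can meet $D_j$, with probability less than $\zeta$. There are at most $k^2$ pairs in total, so (P1) or (P2) fails with probability at most $k^2\zeta=1/4$.

By Lemma~\ref{lem:spread}(b), each point lies in $D$ with probability at most $3k\eta$. So for a fixed function $m:P\to\mathbb R_{\ge0}$, Markov's inequality gives $\Pr[m(D)>\theta\,m(P)]\le3k\eta/\theta$. Apply this to the indicator functions of the sets $A_i\cap C_{i'}$, and to the restrictions of the functions $\varphi_j$ to the cells. For the latter, note that $\varphi_j(K_i)\le b_{j,i}$ by~\eqref{eq:trim}. There are $(|H|+|L|)\,|H^+|\le k^2$ such functions, so (P3) or (P4) fails with probability at most $3k^3\eta/\theta=1/32$.
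\end{proof}

We fix such a choice. Together with Lemma~\ref{lem:spread}(a), we now have
\begin{equation}\label{eq:cap}
U_s(y_s)\ge|C_s|\qquad\text{for all }s\in[k].
\end{equation}
The next lemma makes the notion of a reserve precise.

\begin{lemma}\label{lem:reserve}
Let $l\in L$, and suppose that $\ball(y,r)$ is linked to $\Lambda_l$. Then for every $i\in H^+$, the ball $\ball(y,r+2r_l)$ contains at least $b_{l,i}/\theta$ points of $(K_i\cap V)\setminus D$.
\end{lemma}
\begin{proof}
Let $Q$ be the union of the sets $D_l(y')$, over the entries $y'$ of $\Lambda_l$, that meet $\ball(y,r)$. Each of them has diameter at most $2r_l$, so $Q\subseteq\ball(y,r+2r_l)$. There are at least $\zeta T$ such entries. By~\eqref{eq:trim} and Lemma~\ref{lem:spread}(c), each has at least $b_{l,i}/4$ points in $K_i\cap V$. Hence $\varphi_l(Q\cap K_i\cap V)\ge\zeta b_{l,i}/4$. By (P4) and $\theta\le\zeta/8$,
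\[
\varphi_l\big((Q\cap K_i\cap V)\setminus D\big)\ge\zeta b_{l,i}/8.
\]
Since $\varphi_l\le3\eta$ pointwise, this set has at least $\zeta b_{l,i}/(24\eta)=kb_{l,i}/\theta$ points.
\end{proof}

\subsubsection{Choosing the radii}

For $j\in L$, we measure the overlap of $D_j$ with the pinned clusters of smaller index, and with the chosen trimmed balls of smaller index:
\[
\alpha_j=\Big|D_j\cap\bigcup_{i\in H,\ i<j}C_i\Big|,\qquad\qquad\beta_j=\Big|D_j\cap\bigcup_{l\in L,\ l<j}D_l\Big|.
\]

\begin{definition}[Partner]
If $\beta_j<4\alpha_j$, then the \emph{partner} of $j$ is an index $i\in H$ with $i<j$ that maximizes $|D_j\cap C_i|$, with ties broken arbitrarily. If $\beta_j\ge4\alpha_j$, then $j$ has no partner.
\end{definition}

For each $i\in H$ that is the partner of some index, let $\pi$ swap $i$ with the largest $j$ whose partner is $i$. Let $\pi$ fix all other indices. Each $j$ has at most one partner, so the swaps are disjoint and $\pi$ is a permutation. The tuple $(y_1,\dots,y_k,\pi)$ is output in Line~\ref{ln:output} of \Search.

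Put $\rho_s=r_s+2r_{\pi(s)}$ for $s\in[k]$. Since $r_1\le\dots\le r_k$, the following hold.
\begin{enumerate}
\item[(R1)] If $i\in H$, then $\rho_i\ge3r_i$.
\item[(R2)] If $i$ is the partner of $j$, then $\rho_i\ge r_i+2r_j$ and $\rho_j\ge r_j+2r_i$.
\item[(R3)] If $j\in L$ has no partner, then $\rho_j=3r_j$.
\end{enumerate}
For (R2), note that $\pi(i)\ge j$ and $\pi(j)\in\{i,j\}$.

\subsubsection{Hall's condition}

\begin{lemma}\label{lem:hall}
For every $I\subseteq[k]$, the set $W=\bigcup_{s\in I}\ball(y_s,\rho_s)$ has at least $\sum_{s\in I}|C_s|$ points.
\end{lemma}
\begin{proof}
Let $I_H=I\cap H$, $I_L=I\cap L$, and $\bar I=H^+\setminus I_H$. By~\eqref{eq:cover} and (R1), both $C(I_H)$ and $K(I_H)$ are contained in $A(I_H)\subseteq W$. Also, $D_j\subseteq W$ for all $j\in I_L$. Define the set of \emph{spare} points, its size, and a small fraction of its size:
\[
G=\big(W\cap C(\bar I)\big)\setminus D,\qquad g=|G|,\qquad\gamma=2k\theta g\le g.
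\]
We will find disjoint subsets of $W\setminus G$, one for each $s\in I$, each of which falls short of $|C_s|$ by at most $8k\gamma$. The spare points will then make up for the total shortfall.

\begin{claim}\label{cl:inner}
$|D\cap A(I_H)\cap C(\bar I)|\le\gamma$.
\end{claim}
\begin{proof}
Let $i\in I_H$ and $Z=A_i\cap C(\bar I)$. By (P3), $|D\cap Z|\le\theta|Z|$. Since $Z\setminus D\subseteq G$, we get $|Z|\le g/(1-\theta)\le2g$, and so $|D\cap Z|\le2\theta g$. Now sum over $i\in I_H$.
\end{proof}

Say that $l\in L$ is \emph{reached} if there is an $s\in I$ such that $\ball(y_s,r_s)$ is linked to $\Lambda_l$ and $\rho_s\ge r_s+2r_l$. The index $l$ itself need not belong to $I$.

\begin{claim}\label{cl:reached}
If $l\in L$ is reached, then $|C_l\setminus K(I_H)|\le\gamma$ and $|D_l\setminus K(I_H)|\le\gamma$.
\end{claim}
\begin{proof}
The complement of $K(I_H)$ is $K(\bar I)$. By~\eqref{eq:trim} and~\eqref{eq:profile}, it suffices to show that $\sum_{i\in\bar I}b_{l,i}\le\gamma$.

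Let $X=(W\cap K(\bar I)\cap V)\setminus D$. Lemma~\ref{lem:reserve} gives $\sum_{i\in\bar I}b_{l,i}\le\theta|X|$. Consider the set $(X\cup A(I_H))\cap C(\bar I)$. Its points outside $D$ belong to $G$. Its points inside $D$ belong to $A(I_H)$, so there are at most $\gamma$ of them by Claim~\ref{cl:inner}. Lemma~\ref{lem:order}, applied to $I_H$, now gives $|X|\le k(g+\gamma)\le2kg$. Hence $\theta|X|\le\gamma$.
\end{proof}

\begin{claim}\label{cl:unreached}
If $j\in I_L$ is not reached, then
\[
|D_j\cap C(I_H)|+|D_j\cap K(I_H)|+\beta_j\le8k\gamma.
\]
\end{claim}
\begin{proof}
Suppose that $D_j$ meets $C_i$ for some $i\in I_H$ with $i>j$. Then $\ball(y_i,r_i)$ is linked to $\Lambda_j$ by (P1), and $\rho_i\ge3r_i\ge r_i+2r_j$ by (R1). So $j$ is reached, a contradiction. Therefore
\begin{equation}\label{eq:overC}
|D_j\cap C(I_H)|\le\alpha_j.
\end{equation}
Recall that $V=C(I_H)\cup C(\bar I)$ and $K(I_H)\subseteq A(I_H)$. By Lemma~\ref{lem:spread}(c), inequality~\eqref{eq:overC}, and Claim~\ref{cl:inner},
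\begin{equation}\label{eq:overK}
|D_j\cap K(I_H)|\le2\,|D_j\cap K(I_H)\cap V|\le2\alpha_j+2\gamma.
\end{equation}
We next show that $\alpha_j\le k\gamma$ and $\beta_j\le4k\gamma$.

\emph{Case 1: $j$ has a partner $i$.} Then $\alpha_j>0$, so $D_j$ meets $C_i$. If $i$ belonged to $I$, then $j$ would be reached, by (P1) and (R2). Thus $i\in\bar I$. The set $C_i$ has diameter at most $2r_i$ and meets $\ball(y_j,r_j)$, so by (R2),
\[
C_i\subseteq\ball(y_j,r_j+2r_i)\subseteq W.
\]
Hence $C_i\setminus D\subseteq G$. Property (P3) with $i'=i$ says that $|D\cap C_i|\le\theta|C_i|$, and so $|C_i|\le2g$. By the choice of the partner,
\[
\alpha_j\le k\,|D_j\cap C_i|\le k\theta|C_i|\le\gamma,\qquad\text{and}\qquad\beta_j<4\alpha_j\le4\gamma.
\]

\emph{Case 2: $j$ has no partner.} Then $4\alpha_j\le\beta_j$, and $\rho_j=3r_j$ by (R3). Let $l\in L$ be such that $l<j$ and $D_l$ meets $D_j$. By (P2), $\ball(y_j,r_j)$ is linked to $\Lambda_l$. Since $\rho_j\ge r_j+2r_l$, the index $l$ is reached. By Claim~\ref{cl:reached}, each such $D_l$ has at most $\gamma$ points outside $K(I_H)$. Using~\eqref{eq:overK},
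\[
\beta_j\le|D_j\cap K(I_H)|+k\gamma\le2\alpha_j+(k+2)\gamma\le\frac{\beta_j}2+2k\gamma.
\]
Thus $\beta_j\le4k\gamma$ and $\alpha_j\le k\gamma$.

In both cases, \eqref{eq:overC} and~\eqref{eq:overK} bound the sum in the claim by $3\alpha_j+2\gamma+\beta_j\le(7k+2)\gamma\le8k\gamma$.
\end{proof}

We return to the proof of the lemma. For $s\in I$, define
\[
S_s=\begin{cases}
C_s&\text{if }s\in I_H,\\[2pt]
C_s\cap K(I_H)&\text{if }s\in I_L\text{ is reached},\\[2pt]
D_s\setminus\big(C(I_H)\cup K(I_H)\cup\bigcup_{l\in L,\,l<s}D_l\big)&\text{if }s\in I_L\text{ is not reached}.
\end{cases}
\]
All these sets lie in $W$. They are pairwise disjoint and disjoint from $G$, for the following reasons. The sets of the first two kinds lie in distinct clusters, none of which is indexed by $\bar I$. They also lie in $C(I_H)\cup K(I_H)$, which the sets of the third kind avoid. The sets of the third kind are pairwise disjoint by construction, and they lie in $D$, which $G$ avoids.

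By Claim~\ref{cl:reached}, Claim~\ref{cl:unreached}, and Lemma~\ref{lem:spread}(a), we have $|S_s|\ge|C_s|-8k\gamma$ for every $s\in I$. Since $8k^2\gamma=16k^3\theta g=g/2$,
\[
|W|\ge g+\sum_{s\in I}|S_s|\ge g-8k^2\gamma+\sum_{s\in I}|C_s|\ge\sum_{s\in I}|C_s|.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:list}}

\textbf{Correctness.} Form a bipartite graph with $|C_s|$ copies of each index $s\in[k]$ on one side and $P$ on the other. Join each copy of $s$ to all points of $\ball(y_s,\rho_s)$. By Lemma~\ref{lem:hall} and Hall's theorem, some matching saturates all the copies. Let $C_s'$ be the set of points matched to the copies of $s$. These sets are pairwise disjoint, and $|C_s'|=|C_s|\le U_s(y_s)$ by~\eqref{eq:cap}.

\medskip\noindent
\textbf{Running time.} Both $1/\eta$ and $T$ are at most $(k\log n)^{O(1)}$, and the weights in \Spread\ are integers bounded by $2^T$. So each call to \Spread\ takes polynomial time, and by~\eqref{eq:net} it returns a set $\Pi$ of size $(k\log n)^{O(1)}$.

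At each state there are at most $(k+1)!$ orders and $(\log n+3)^{k+1}$ profiles. Hence a state has $(k\log n)^{O(k)}$ children. The depth of the recursion is at most $k$, so $(k\log n)^{O(k^2)}$ states are visited. For each state and order, the output step enumerates at most $k$ profiles, at most $2^{k^2}$ choices of the sets $J_i$, at most $T^k$ choices of entries, and $k!$ permutations. This gives $(k\log n)^{O(k^2)}$ combinations, each handled in polynomial time.

The total time is thus $(k\log n)^{O(k^2)}n^{O(1)}$. For every positive integer $m$ we have $(\ln n)^m/m!\le e^{\ln n}=n$. Taking $m=O(k^2)$ bounds the total by $2^{O(k^2\log k)}n^{O(1)}$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Enumerate the vectors $r$ of Lemma~\ref{lem:radii}, with precision $\eps/3$, and the partitions $(F_1,\dots,F_k)$ of Lemma~\ref{lem:color}. For each pair, rename the indices so that $r_1\le\dots\le r_k$, carrying $F_i$ and $U_i$ along, and run the algorithm of Theorem~\ref{thm:list}. For each tuple that it outputs, apply Lemma~\ref{lem:flow} with the radii $\rho_i=r_i+2r_{\pi(i)}$. Keep the resulting solution if it covers at least $|P|-z$ points. Its centers are distinct, because the sets $F_i$ are disjoint. Finally, return the cheapest solution kept. The running time is $2^{O(k^2\log k+k\log(k/\eps))}n^{O(1)}$.

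Consider an optimal solution, with centers $o_i$, clusters $C_i$, and vector of radii $r^*$. Some enumerated pair satisfies $o_i\in F_i$ for all $i$, $r\ge r^*$, and $\|r\|\le(1+\eps/3)\|r^*\|$. For this pair, the optimal solution is a witness. By Theorem~\ref{thm:list}, one of the tuples allows $\sum_i|C_i|\ge|P|-z$ points to be served, so the solution computed from it is kept. By monotonicity, the triangle inequality, and symmetry, its cost is at most
\[
\|\rho\|\le\|r\|+2\,\big\|(r_{\pi(1)},\dots,r_{\pi(k)})\big\|=3\|r\|\le(3+\eps)\|r^*\|.\tag*{\qed}
\]

\subsection{Extension to Soft Capacities and \csd}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
For soft capacities, replace each facility by $k$ copies at distance $0$ from each other, and apply Theorem~\ref{thm:main}.

For \csd, we use the usual comparison between radii and diameters (see~\cite{FG26}). Let $F$ consist of $k$ copies of each point of $P$, and keep the cluster capacities. Centering each nonempty cluster of an optimal \csd\ solution at one of its own points gives a \csr\ solution in which each radius is at most the corresponding diameter. Conversely, a cluster of radius $\rho$ has diameter at most $2\rho$. So Theorem~\ref{thm:main}, with precision $\eps/2$, gives a $(6+\eps)$-approximation.
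\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

We adapt the reduction of Dai and Li~\cite{DL26} from gap independent set, which uses the distances $1$ and $3$ and fills every center to its capacity. In the co-located model the facilities must themselves be served. We handle this by adding a center of large capacity and by replicating the edges. The starting point is the following theorem of Lin, stated here for the complement graph.

\begin{theorem}[\cite{Lin21}]\label{thm:lin}
Let $c>1$ be a constant. Unless $\fpt=\mathsf{W[1]}$, no algorithm running in time $f(q)N^{O(1)}$, for a computable $f$, distinguishes $N$-vertex graphs that have an independent set of size $q$ from those in which every independent set has size less than $q/c$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $c=9/\eps$, and take an instance of the problem in Theorem~\ref{thm:lin}. We may assume $c<q\le N$, since otherwise one of the two cases is impossible. Put $M=N+2$ and $u=MN$. The set $P=F$ consists of the $N$ vertices, a \emph{hub} $h$, and the following \emph{elements}:
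\begin{itemize}
\item for each edge, $M$ elements incident to its two endpoints;
\item for each vertex $v$, another $M(N-\deg v)$ elements incident only to $v$;
\item $(q+1)u$ elements incident to no vertex.
\end{itemize}
Every vertex is incident to exactly $u$ elements. A vertex and an element are at distance $1$ if they are incident, and at distance $3$ otherwise. All other pairs of distinct points are at distance $2$. This is a metric, since a path of two unit steps joins two vertices or two elements.

Vertices have capacity $u$, elements have capacity $1$, and the hub has capacity $|P|-qu$. We set $k=q+1$. Since $|P|>ku$, every feasible solution opens the hub. Counting capacities, it must also open $q$ vertices, and each of them must serve exactly $u$ points. Such solutions exist because $q\le N$.

Suppose that the graph has an independent set of size $q$. Let each of its vertices serve its incident elements, and let the hub serve the remaining points. The cost is at most $q+2<(1+2/c)q$.

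Suppose instead that every independent set has size less than $q/c$, and consider a feasible solution. An open vertex of radius less than $3$ can serve only its incident elements and the $N+1$ points that are not elements. Two adjacent vertices of this kind can together serve at most $2u-M+N+1<2u$ points, which is impossible. Hence the open vertices of radius less than $3$ form an independent set, and the cost exceeds $3(1-1/c)q$.

Finally, $(3-\eps)(1+2/c)\le3-\eps+6/c=3(1-1/c)$. So a $(3-\eps)$-approximation distinguishes the two cases. The reduction takes polynomial time and has $k=q+1$, so the claim follows from Theorem~\ref{thm:lin}.
\end{proof}

This reduction relies on non-uniform node capacities. It does not determine the best factor for uniform capacities or cluster capacities in the co-located model, nor for \csd.

\end{document}
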